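\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
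\newcommand{\intO}[1]{\int_\Omega #1\dx}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Curl}{curl}

\begin{document}

\title[The final state of buoyancy-driven flows]{On the final state of buoyancy-driven incompressible flows without diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-diffusive Boussinesq system, the inhomogeneous Navier--Stokes system with gravity, the Stokes-transport system and the incompressible porous media equation dissipate energy and have an infinite-dimensional family of hydrostatic equilibria. We show that the density of every global finite energy weak solution converges, weakly-$*$ in $L^\infty$ and strongly in $H^{-1}$, to a single equilibrium. This holds in two and three dimensions, in channels and in all bounded simply connected Lipschitz domains. The density is only assumed to be bounded, and no smallness, symmetry or stable stratification is required. For weak solutions of the porous media equation we also show that the convergence need not be strong in $L^2$, and that the weak limit may fail to exist if the domain has a hole.
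\end{abstract}

\maketitle

\section{Introduction}

In many stratified flows the quantity responsible for buoyancy diffuses so slowly that it can be regarded as transported by the fluid. Salt water, suspensions and immiscible liquids in a porous rock are typical examples. In this work we study the large time behavior of the system
\begin{equation}\label{main}
\begin{split}
\partial_t\vr+\Div(\vr\vu)&=0,\qquad \Div\vu=0,\\
\partial_t(\iota(\vr)\vu)+\Div(\iota(\vr)\vu\otimes\vu)+\nabla p&=\Div(2\mu(\vr)\mathbb{D}\vu)-\lambda(\vr)\vu-\vr\nabla\Phi
\end{split}
\end{equation}
in $(0,\infty)\times\Omega$, where $\Omega$ is a container of dimension $d=2$ or $3$ with impermeable walls. Here $\vr$ is the density, $\vu$ the velocity, $\mathbb D\vu$ its symmetric gradient and $p$ the pressure. The potential $\Phi$ is given, and uniform gravity corresponds to $\Phi=x_d$. The coefficients $\iota,\mu,\lambda\ge0$ describe inertia, viscosity and friction. Four classical models are included:
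\begin{itemize}
\item the Boussinesq system without diffusion: $\iota=1$, $\mu>0$;
\item the inhomogeneous Navier--Stokes system: $\iota(\vr)=\vr\geq 0$, $\mu>0$;
\item the Stokes-transport system: $\iota=0$, $\mu>0$;
\item the incompressible porous media (IPM) equation: $\iota=\mu=0$, $\lambda>0$.
\end{itemize}
All of them dissipate the energy
\begin{equation}\label{energy}
E(t)=\intO{\Big(\frac12\iota(\vr)|\vu|^2+\vr\Phi\Big)},
\end{equation}
and the fluid can be at rest only if its density satisfies the balance of forces
\begin{equation}\label{balance}
\nabla p_s+\vr_s\nabla\Phi=0 .
\end{equation}
Every function of $\Phi$ solves \eqref{balance}. Prescribing the mass, the energy and even the distribution function of the density leaves in general a continuum of solutions, since horizontal layers can be permuted. This raises the question that we address: does a solution of \eqref{main} have a final state, or can it drift forever among the equilibria?

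For the two-dimensional Boussinesq system with large data, Doering, Wu, Zhao and Zheng \cite{DWZZ} proved that the velocity tends to zero and that \eqref{balance} is asymptotically satisfied. They left the final state of the density open, and conjectured that it is generically the stably stratified rearrangement of the initial datum. Other boundary conditions were treated in \cite{KMZ,BCN}, and conditions equivalent to the convergence of the density were given in \cite{AJ}. For general data, results of this type show that the weak accumulation points of $\vr(t)$ are equilibria. They do not show that there is only one. Convergence has been proved for small and regular perturbations of stable profiles, see \cite{El,CCL,Pa} for the IPM equation and \cite{DGL,Pa} for the Stokes-transport system. There it follows from decay rates. For general data no rates are available, and Sobolev norms of the density can be unbounded in time \cite{KY,KPY}. We are not aware of an earlier result giving a limit of the density for general data, in any topology, for any of the four models.

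Our starting point is the scheme that Carrillo, Wr\'oblewska-Kami\'nska and Zatorska \cite{CWZ} applied to a compressible model of collective behavior. It has two steps. First, the finite total dissipation and shifts in time show that the $\omega$-limit set consists of densities satisfying the balance of forces. For compressible fluids this step goes back to \cite{FP,NS}. Second, one member of the family of equilibria is singled out by the moments that parametrize the family. In \cite{CWZ} these are the mass and the center of mass, whose evolution is found by combining the continuity equation with the momentum equation.

For \eqref{main} infinitely many moments are needed, the simplest being $\intO{\vr\,\beta(\Phi)}$. Their time derivatives are linear in $\vu$, while the energy only makes $\vu$ square integrable in time. Our main observation is that they can be rewritten as expressions quadratic in $\vu$. To see this, take the Stokes-transport system with $\mu=1$, $\lambda=0$, $\Phi=x_2$ in a simply connected planar domain, and write $\vu=\nabla^\perp A$ with $A\in H_0^2(\Omega)$. The field $\vw=\nabla^\perp(\beta'(x_2)A)$ is an admissible test function and $w_2=\beta'(x_2)u_2$. Hence
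\[
\ddt\intO{\vr\,\beta(x_2)}=\intO{\vr\,w_2}=-\intO{\nabla\vu:\nabla\vw}=O\big(\|\nabla\vu\|_{L^2}^2\big),
\]
which is integrable in time. That the mean profile is driven by quadratic terms is familiar from the perturbative works above and from wave--mean flow theory \cite{AM}. The point here is that the bound involves only the dissipation, and so holds for every solution. Two further ingredients give the general result. A corrector, similar to the Stokes correction in \cite{AM}, handles inertia without any estimate on $\partial_t\vu$. A density lemma provides enough moments when the level sets of $\Phi$ are disconnected and the boundary is rough.

Section \ref{s:main} contains the hypotheses and the statements. In Section \ref{s:static} we construct the moments and the test fields associated with them. Convergence is proved in Section \ref{s:long}. Finally, in Section \ref{s:sharp} we use the convex integration theory of \cite{CFG,Sz} to show that the result is optimal for the IPM equation.

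\section{Main results: Existence of the final state and optimality}\label{s:main}

We begin with the geometry. Hypothesis {\bf (HG)} means that $d\in\{2,3\}$ and that one of the following holds:
\begin{itemize}
\item[(a)] $\Omega\subset\R^d$ is a bounded, simply connected Lipschitz domain, $\Phi\in W^{2,\infty}(\Omega)$, and $\nabla\Phi\neq0$ a.e. in $\Omega$;
\item[(b)] $\Omega=\Sigma\times(0,1)$ and $\Phi=x_d$, where $\Sigma$ is the torus $\mathbb T^{d-1}$ or a bounded Lipschitz domain in $\R^{d-1}$.
\end{itemize}
Let $\D_{\rm div}$ be the space of smooth divergence-free fields with compact support in $\Omega$, and let $H$ be its closure in $L^2$. By the Helmholtz decomposition, the orthogonal complement of $H$ is $\{\nabla\varphi:\varphi\in H^1(\Omega)\}$.

The dissipative forces and the boundary conditions are described by a space $V$ and a bilinear form $a(\vr;\cdot,\cdot)$ on $V$, depending measurably on $\vr$. We distinguish two cases:
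\begin{itemize}
\item in the \emph{viscous case}, $V=H\cap H^1_0$ or $V=H\cap H^1$, with the $H^1$ norm, and $\iota\ge0$ is continuous;
\item in the \emph{Darcy case}, $V=H$ with the $L^2$ norm, and $\iota=0$.
\end{itemize}
In both cases we assume that
\begin{equation}\label{form}
a(\vr;\vu,\vu)\ge c_0\|\vu\|_V^2,\qquad |a(\vr;\vu,\vw)|\le c_1\|\vu\|_V\|\vw\|_V,
\end{equation}
where $c_0,c_1>0$ may depend on a bound for $\|\vr\|_{L^\infty}$. These assumptions will be called {\bf (HF)}.

\begin{Remark}\
\begin{itemize}
\item[i)] The no-slip problem for \eqref{main} corresponds to $V=H\cap H_0^1$ and
\[
a(\vr;\vu,\vw)=\intO{\big(2\mu(\vr)\mathbb D\vu:\mathbb D\vw+\lambda(\vr)\vu\cdot\vw\big)},
\]
with continuous $\mu>0$ and $\lambda\ge0$. Taking $\mu=0$, $\lambda>0$ and $V=H$ gives the IPM equation.
\item[ii)] The stress-free problem of \cite{DWZZ} corresponds to $V=H\cap H^1$ and $a=\mu\intO{\Curl\vu\,\Curl\vw}$. It satisfies \eqref{form} in simply connected planar domains that are convex or of class $C^{1,1}$.
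\item[iii)] The form need not be symmetric, so a Coriolis force can be added. Since $\iota$ may vanish, vacuum is allowed.
\end{itemize}
\end{Remark}

\begin{Definition}\label{defsol}
Let $\vr\in L^\infty((0,\infty)\times\Omega)\cap C_{weak}([0,\infty);L^2(\Omega))$ and $\vu\in L^2_{loc}([0,\infty);V)$. We call $(\vr,\vu)$ a global finite energy weak solution if:
\begin{itemize}
\item[i)] for every $\varphi\in H^1(\Omega)$,
\begin{equation}\label{weak1}
\ddt\intO{\vr\varphi}=\intO{\vr\vu\cdot\nabla\varphi}\qquad\text{in }\D'(0,\infty);
\end{equation}
\item[ii)] for every $\vw\in V$, in $\D'(0,\infty)$,
\begin{equation}\label{weak2}
\ddt\intO{\iota(\vr)\vu\cdot\vw}=\intO{\iota(\vr)\vu\otimes\vu:\nabla\vw}-a(\vr;\vu,\vw)-\intO{\vr\nabla\Phi\cdot\vw};
\end{equation}
\item[iii)] for some $E_0<\infty$ and a.e. $t>0$,
\begin{equation}\label{enineq}
E(t)+\int_0^ta(\vr;\vu,\vu)\ds\le E_0 .
\end{equation}
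\end{itemize}
\end{Definition}

For the viscous models such solutions exist for large data, see for instance \cite{Li,DWZZ,Le}. In the Darcy case iii) follows from i) and ii) by taking $\varphi=\Phi$ and $\vw=\vu(t)$. We make no claim about existence in that case, but every global weak solution with bounded density is covered.

The energy \eqref{energy} is bounded below by $-\|\vr\|_{L^\infty}\|\Phi\|_{L^1}$. Therefore \eqref{form} and \eqref{enineq} give
\begin{equation}\label{delta}
\delta(t):=\Big(\int_t^\infty\|\vu(s)\|_V^2\ds\Big)^{1/2}\to0\qquad\text{as }t\to\infty .
\end{equation}
We denote by $\omega(\vr)$ the set of weak-$*$ accumulation points of $\vr(t)$ in $L^\infty(\Omega)$ as $t\to\infty$. Our main result says that it is a single point.

\begin{Theorem}\label{t_main}
Assume {\bf (HG)} and {\bf (HF)}, and let $(\vr,\vu)$ be a global finite energy weak solution. Then there is $\vr_\infty\in L^\infty(\Omega)$, satisfying the balance of forces \eqref{balance}, such that
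\[
\vr(t)\overset{*}{\rightharpoonup}\vr_\infty\quad\text{in }L^\infty(\Omega)\qquad\text{as }t\to\infty .
\]
Moreover, for every $\ep>0$ and $t\ge0$,
\begin{equation}\label{modulus}
\|\vr(t)-\vr_\infty\|_{(H^1(\Omega))^*}\le\ep+C_\ep\big(\delta(t)+\delta(t)^3\big),
\end{equation}
where $C_\ep$ depends on the solution only through a bound for $\|\vr\|_{L^\infty}$.
\end{Theorem}

The $L^2$ norm of the density is conserved by classical solutions. By \cite{DL}, it is also conserved by all weak solutions of the viscous no-slip problem. For these we obtain an alternative in the strong topology.

\begin{Corollary}\label{c_alt}
In the setting of Theorem~{\rm\ref{t_main}}, suppose that $\|\vr(t)\|_{L^2}$ is constant. Then exactly one of the following holds:
\begin{itemize}
\item[i)] $\vr(t)\to\vr_\infty$ strongly in $L^q(\Omega)$ for all $q<\infty$;
\item[ii)] $\|\vr_\infty\|_{L^2}<\|\vr(0)\|_{L^2}$, and the norms of $\vr(t)$ in $BV(\Omega)$ and in every $H^s(\Omega)$, $s>0$, tend to infinity as $t\to\infty$.
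\end{itemize}
\end{Corollary}

For two immiscible fluids under gravity, this means that either they converge in $L^1$ to one layered configuration or the perimeter of the phases tends to infinity.

Neither the weak convergence nor the restriction on the topology of $\Omega$ can be dispensed with in Theorem \ref{t_main}.

\begin{Theorem}\label{t_sharp}
Consider the IPM equation with $d=2$, $\lambda=1$ and $\Phi=x_2$.
\begin{itemize}
\item[i)] In a rectangle there is a global finite energy weak solution with $|\vr|=1$ a.e. and $\vr_\infty=0$.
\item[ii)] In a suitable bounded, doubly connected Lipschitz domain there is a global finite energy weak solution for which $\omega(\vr)$ contains a continuum of distinct densities.
\end{itemize}
\end{Theorem}

\begin{Remark}
For the viscous models we do not decide whether case ii) of Corollary \ref{c_alt} occurs, nor whether a hole can prevent convergence. Also, Theorem \ref{t_main} gives the existence of the final state but no formula for it. It cannot always be the stable rearrangement, since unstable stratifications are stationary. We do not prove the generic statement conjectured in \cite{DWZZ}.
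\end{Remark}

\section{Static densities and test fields}\label{s:static}

Throughout this section we assume {\bf (HG)}. The densities satisfying \eqref{balance} form the space
\[
\St=\{\sigma\in L^2(\Omega):\ \sigma\nabla\Phi=\nabla P\text{ for some }P\in H^1(\Omega)\}.
\]
By the Helmholtz decomposition,
\begin{equation}\label{perp}
\St=\{\nabla\Phi\cdot\vw:\ \vw\in\D_{\rm div}\}^\perp ,
\end{equation}
so $\St$ is closed in $L^2(\Omega)$. For $\sigma\in\St$ let $J\sigma$ be the function $P$ above with zero mean. By the Poincar\'e inequality, $J:\St\to H^1(\Omega)$ is bounded. It maps bounded functions into $W^{1,\infty}(\Omega)$.

\subsection{Regular static densities}

\begin{Lemma}\label{l_alg}
If $\sigma\in\St$, then $J\sigma\in\St$ and $1_{\{\sigma>0\}}\in\St$.
\end{Lemma}

\begin{proof}
In case (b), $\St$ is the space of square integrable functions of $x_d$, and the claim is clear. In case (a), the vector fields
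\[
\vb_{ij}=\partial_j\Phi\,\ve_i-\partial_i\Phi\,\ve_j
\]
are Lipschitz, divergence-free and orthogonal to $\nabla\Phi$. In a simply connected Lipschitz domain, every curl-free $L^2$ field is the gradient of an $H^1$ function \cite[Chapter I]{GR}. Hence $\sigma\in\St$ if and only if $\Div(\sigma\vb_{ij})=0$ in $\D'(\Omega)$ for all $i,j$.

For $P=J\sigma$ we have $\Div(P\vb_{ij})=\sigma\nabla\Phi\cdot\vb_{ij}=0$, so $P\in\St$. Next, let $\sigma_n$ be standard mollifications of $\sigma$. By the Friedrichs commutator lemma, see \cite{DL}, $\vb_{ij}\cdot\nabla\sigma_n\to0$ in $L^1_{loc}(\Omega)$. Thus $\Div(\beta(\sigma)\vb_{ij})=0$ for all $\beta\in C^1(\R)$ with bounded derivative. It remains to let $\beta$ tend to $1_{(0,\infty)}$ pointwise and boundedly.
\end{proof}

We may therefore define the subspaces of $\St$
\[
\St_0=\St\cap L^\infty(\Omega),\qquad \St_{k+1}=J\St_k+\R .
\]
In case (b), $\St_k$ consists of the $W^{k,\infty}$ functions of $x_d$. In case (a), its elements may take different values on different components of a level set of $\Phi$.

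\begin{Proposition}\label{p_dense}
For every $k\geq1$, the space $\St_k$ is dense in $\St$ for the $L^2$ norm.
\end{Proposition}

\begin{proof}
If $\St_k$ is dense, then the closure of $\St_{k+1}$ contains $J\St+\R\supset\St_1$, by continuity of $J$. So it suffices to treat $k=1$. Let $\sigma\in\St$ be orthogonal to $\St_1$. We show that $\sigma=0$.

Put $F=\{\sigma>0\}$. By Lemma \ref{l_alg} we can define the Lipschitz function $P=J1_F$. For $\beta\in C^1(\R)$ we have
\[
\nabla\beta(P)=\beta'(P)1_F\nabla\Phi .
\]
This identity says that $\beta'(P)1_F\in\St_0$ and that $\beta(P)\in\St_1$. Consequently
\begin{equation}\label{push}
\intO{\sigma\,\beta(P)}=0 .
\end{equation}
In other words, the image of the measure $\sigma\dx$ under $P$ vanishes. Hence \eqref{push} holds for every bounded Borel function $\beta$.

We claim that there is a Borel set $N\subset\R$ of measure zero such that
\begin{equation}\label{sard}
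P^{-1}(N)=\Omega\setminus F\quad\text{up to a null set}.
\end{equation}
The open set $\{\nabla\Phi\ne0\}$ has full measure. Cover it by countably many open sets $O_n$, each mapped onto a box by a bi-Lipschitz $C^1$ chart whose last coordinate is $\Phi$. Since $\nabla P$ is parallel to $\nabla\Phi$, in $O_n$ we have $P=p_n(\Phi)$ for a Lipschitz function $p_n$ of one variable, and $1_F=p_n'(\Phi)$ a.e. By the one-dimensional area formula, the sets $p_n(\{p_n'=0\})$ have measure zero. Let $N$ be a Borel null set containing all of them. Then almost every point of $\Omega\setminus F$ lies in $P^{-1}(N)$. Conversely, the gradient of a Lipschitz function vanishes a.e. on the preimage of a null set, whereas $\nabla P=\nabla\Phi\ne0$ a.e. on $F$. This proves \eqref{sard}.

Taking $\beta=1_{\R\setminus N}$ in \eqref{push} gives $\int_F\sigma\dx=0$, that is, $\sigma\le0$ a.e. The same argument applies to $-\sigma$.
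\end{proof}

\subsection{Construction of the test fields}

We first solve a divergence equation along the level sets of $\Phi$.

\begin{Lemma}\label{l_B}
There is a linear operator $\B$, bounded from $H$ to $L^2(\Omega;\R^d)$ and from $H\cap H^1$ to $H_0^1(\Omega;\R^d)$, such that
\begin{equation}\label{B}
\B\vu\cdot\nabla\Phi=0,\qquad\intO{\B\vu\cdot\nabla\varphi}=-\intO{\varphi\,\vu\cdot\nabla\Phi}
\end{equation}
for all $\vu\in H$ and $\varphi\in H^1(\Omega)$.
\end{Lemma}

\begin{proof}
In case (a) we use a vector potential vanishing on $\partial\Omega$. Its existence is classical, see \cite{CM}, and we recall the argument. Extended by zero, $\vu\in H$ is divergence-free in $\R^d$.

If $d=2$, then $\vu=\nabla^\perp A$, where $\nabla^\perp=(-\partial_2,\partial_1)$. The function $A$ is constant on the connected set $\R^2\setminus\overline\Omega$, so we may take $A\in H_0^1(\Omega)$. We set $\B\vu=-A\nabla^\perp\Phi$.

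If $d=3$, let $B$ be a ball containing $\overline\Omega$, and let $\mathbf A_0=\Curl(-\Delta)^{-1}\vu\in H^1(B)$. Then $\Curl\mathbf A_0=\vu$, which vanishes in the Lipschitz open set $G=B\setminus\overline\Omega$. By Alexander duality, the first Betti number of $G$ equals that of $\Omega$, which is zero. Thus $\mathbf A_0=\nabla\phi$ in $G$, where $\phi\in H^2(G)$ has zero mean on each of the finitely many components of $G$. Extend $\phi$ to $H^2(B)$ by a bounded extension operator. Then $\mathbf A=\mathbf A_0-\nabla\phi$ belongs to $H_0^1(\Omega)$ and $\Curl\mathbf A=\vu$. We set $\B\vu=\mathbf A\times\nabla\Phi$.

In both dimensions $\B:H\to H_0^1$ is bounded, because $\nabla\Phi$ is Lipschitz. Moreover $\B\vu\cdot\nabla\Phi=0$ and $\Div\B\vu=\vu\cdot\nabla\Phi$, which gives \eqref{B}.

In case (b), $u_d(\cdot,x_d)$ has zero mean on $\Sigma$ for a.e. $x_d$, since $\vu$ is orthogonal to the gradients of functions of $x_d$. Let $\B_\Sigma$ be a bounded right inverse of the divergence, from the functions in $L^2(\Sigma)$ with zero mean to $H^1_0(\Sigma)$. We take the Bogovskii operator, or $\nabla\Delta^{-1}$ on the torus. Set $\B\vu=(\B_\Sigma u_d,0)$. Then \eqref{B} follows by integrating by parts on each slice. If $\vu\in H\cap H^1$, then $u_d\in H_0^1(0,1;L^2(\Sigma))$, and therefore $\B\vu\in H_0^1(0,1;H_0^1(\Sigma))\subset H_0^1(\Omega)$.
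\end{proof}

\begin{Proposition}\label{p_T}
Let $\psi\in\St_3$. Then $\psi\in W^{2,\infty}(\Omega)$, and there is a bounded linear operator $T:V\to V$ such that
\begin{equation}\label{T}
\nabla\Phi\cdot T\vu=\vu\cdot\nabla\psi\qquad\text{for all }\vu\in V .
\end{equation}
\end{Proposition}

\begin{proof}
By the definition of $\St_3$, there are $g,h\in W^{1,\infty}(\Omega)$ and $k\in L^\infty(\Omega)$ with
\[
\nabla\psi=g\nabla\Phi,\qquad\nabla g=h\nabla\Phi,\qquad\nabla h=k\nabla\Phi .
\]
In particular $\psi\in W^{2,\infty}(\Omega)$. Define
\[
T\vu=g\vu-h\,\B\vu .
\]
Identity \eqref{T} follows from $\B\vu\cdot\nabla\Phi=0$. Let $\varphi\in H^1(\Omega)$. Since $\vu$ is orthogonal to $\nabla(g\varphi)$,
\[
\intO{g\vu\cdot\nabla\varphi}=-\intO{h\varphi\,\vu\cdot\nabla\Phi}.
\]
Since $\B\vu\cdot\nabla h=0$, \eqref{B} gives
\[
\intO{h\,\B\vu\cdot\nabla\varphi}=\intO{\B\vu\cdot\nabla(h\varphi)}=-\intO{h\varphi\,\vu\cdot\nabla\Phi}.
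\]
Subtracting, we find $T\vu\in H$. Multiplication by a Lipschitz function is bounded on $L^2$, $H^1$ and $H_0^1$. By Lemma \ref{l_B}, $T$ is therefore bounded on each of the three possible spaces $V$.
\end{proof}

\section{Long time asymptotics}\label{s:long}

We now prove Theorem \ref{t_main}. For $\varphi\in H^1(\Omega)$ consider the continuous function
\[
M_\varphi(t)=\intO{\vr(t)\varphi}.
\]
Below, $C$ may depend on the test function, on $\Omega$, $\Phi$, $\iota$, $c_1$ and on a bound for $\|\vr\|_{L^\infty}$, but not on time. By \eqref{weak1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{short}
|M_\varphi(s)-M_\varphi(t)|\le C\delta(t)\qquad\text{for }t\le s\le t+1 .
\end{equation}
In the viscous case, the embedding $H^1\subset L^4$ gives
\begin{equation}\label{conv}
\Big|\intO{\iota(\vr)\vu\otimes\vu:\nabla\vw}\Big|\le C\|\vu\|_V^2\|\vw\|_V .
\end{equation}

The first step is the time-shift argument of \cite{FP,CWZ}. It requires no compactness here, because \eqref{balance} is linear in the density.

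\begin{Lemma}\label{l_omega}
Let $\vw\in\D_{\rm div}$ and $\varphi=\nabla\Phi\cdot\vw$. Then $|M_\varphi(t)|\le C(\delta(t)+\delta(t)^2)$. In particular, $\omega(\vr)\subset\St$.
\end{Lemma}

\begin{proof}
Fix $\theta\in\D(0,1)$ with integral one, and test \eqref{weak2} with $\theta(\cdot-t)$. By \eqref{form} and \eqref{conv},
\[
\Big|\int_t^{t+1}\theta(s-t)M_\varphi(s)\ds\Big|\le C\big(\delta(t)+\delta(t)^2\big).
\]
Since $\varphi\in H^1(\Omega)$, the estimate follows from \eqref{short}. The inclusion then follows from \eqref{delta} and \eqref{perp}.
\end{proof}

The second step shows that the moments which distinguish the elements of $\St$ have limits.

\begin{Proposition}\label{p_moment}
Let $\psi\in\St_3$. Then
\begin{equation}\label{long}
|M_\psi(s)-M_\psi(t)|\le C\big(\delta(t)+\delta(t)^3\big)\qquad\text{for all }s\ge t\ge0 .
\end{equation}
\end{Proposition}

\begin{proof}
Let $T$ be given by Proposition \ref{p_T}.

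\emph{The Darcy case.} As $V$ is separable, for a.e. $t$ the identity \eqref{weak2} holds for all $\vw\in V$ at once. Choosing $\vw=T\vu(t)$ and using \eqref{weak1} and \eqref{T}, we get
\[
M_\psi'=\intO{\vr\nabla\Phi\cdot T\vu}=-a(\vr;\vu,T\vu).
\]
Hence $|M_\psi(s)-M_\psi(t)|\le C\delta(t)^2$, which implies \eqref{long}.

\emph{The viscous case.} The field $T\vu$ need not be regular enough in time to be a test function. We therefore introduce
\[
\vv(t)=\int_t^{t+1}\vu(s)\ds,\qquad\vxi(t)=\int_t^{t+1}(t+1-s)\,\vu(s)\ds .
\]
These satisfy
\begin{equation}\label{aux}
\partial_t\vv(t)=\vu(t+1)-\vu(t),\qquad\partial_t\vxi=\vv-\vu .
\end{equation}
By the Young and Cauchy--Schwarz inequalities, the norms of $\vv$ and $\vxi$ in $L^2(t,\infty;V)$ and in $L^\infty(t,\infty;V)$ are at most $\delta(t)$. The norm of $\partial_t\vv$ in $L^2(t,\infty;V)$ is at most $2\delta(t)$.

By density and \eqref{conv}, the identities \eqref{weak1} and \eqref{weak2} extend to test functions in $H^1_{loc}(0,\infty;H^1(\Omega))$ and $H^1_{loc}(0,\infty;V)$ respectively, with the usual additional term containing the time derivative. We take $\varphi=\psi+\vxi\cdot\nabla\psi$ in \eqref{weak1}, which is allowed since $\psi\in W^{2,\infty}(\Omega)$. By \eqref{aux},
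\begin{equation}\label{id1}
\ddt\intO{\vr\,(\psi+\vxi\cdot\nabla\psi)}=\intO{\vr\,\vv\cdot\nabla\psi}+\intO{\vr\vu\cdot\nabla(\vxi\cdot\nabla\psi)}.
\end{equation}
Next we take $\vw=T\vv$ in \eqref{weak2}. By \eqref{T},
\begin{equation}\label{id2}
\begin{split}
\ddt\intO{\iota(\vr)\vu\cdot T\vv}={}&-\intO{\vr\,\vv\cdot\nabla\psi}-a(\vr;\vu,T\vv)\\
&+\intO{\iota(\vr)\big(\vu\cdot T\partial_t\vv+\vu\otimes\vu:\nabla T\vv\big)}.
\end{split}
\end{equation}
The terms linear in the velocity cancel when we add the right-hand sides of \eqref{id1} and \eqref{id2}. Thus the corrected moment
\[
\mathcal M=M_\psi+\intO{\vr\,\vxi\cdot\nabla\psi}+\intO{\iota(\vr)\vu\cdot T\vv}
\]
agrees a.e. with a locally absolutely continuous function, and
\[
|\mathcal M'|\le C\|\vu\|_V\big(\|\vxi\|_V+\|\vv\|_V+\|\partial_t\vv\|_V\big)+C\|\vu\|_V^2\|\vv\|_V .
\]
It follows that
\begin{equation}\label{BV}
\int_t^\infty|\mathcal M'|\ds\le C\big(\delta(t)^2+\delta(t)^3\big).
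\end{equation}
On the other hand, \eqref{short} and the bounds on $\vxi$ and $\vv$ give, for every $\tau\ge t$,
\[
\Big|M_\psi(\tau)-\int_\tau^{\tau+1}\mathcal M\Big|\le C\big(\delta(t)+\delta(t)^2\big).
\]
We apply this with $\tau=t$ and $\tau=s$, and compare the two averages of $\mathcal M$ by \eqref{BV}. This proves \eqref{long}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t_main}}]
The set $\omega(\vr)$ is nonempty, since $\vr$ is bounded. Let $\sigma_1,\sigma_2\in\omega(\vr)$. By Lemma \ref{l_omega}, $\sigma_1-\sigma_2\in\St$. By Proposition \ref{p_moment} and \eqref{delta}, $M_\psi(t)$ has a limit for every $\psi\in\St_3$, so $\sigma_1-\sigma_2$ is orthogonal to $\St_3$. Proposition \ref{p_dense} yields $\sigma_1=\sigma_2$. Hence $\vr(t)$ converges weakly-$*$ to some $\vr_\infty\in\St$.

To prove \eqref{modulus}, let $Y=\St_3+\{\nabla\Phi\cdot\vw:\vw\in\D_{\rm div}\}$. This space is dense in $L^2(\Omega)$, by \eqref{perp} and Proposition \ref{p_dense}. For $\varphi\in Y$, Lemma \ref{l_omega} and \eqref{long} with $s\to\infty$ give
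\begin{equation}\label{Y}
\Big|\intO{(\vr(t)-\vr_\infty)\varphi}\Big|\le C_\varphi\big(\delta(t)+\delta(t)^3\big).
\end{equation}
Choose $\ep'>0$ with $2\ep'|\Omega|^{1/2}\|\vr\|_{L^\infty}\le\ep$. The unit ball of $H^1(\Omega)$ is compact in $L^2(\Omega)$, so it is covered by finitely many $L^2$ balls of radius $\ep'$ centered in $Y$. Applying \eqref{Y} to their centers gives \eqref{modulus}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{c_alt}}]
By weak convergence and conservation of the norm,
\[
\lim_{t\to\infty}\|\vr(t)-\vr_\infty\|_{L^2}^2=\|\vr(0)\|_{L^2}^2-\|\vr_\infty\|_{L^2}^2 .
\]
If this limit is zero, i) follows from the $L^\infty$ bound. Otherwise no sequence $\vr(t_n)$ with $t_n\to\infty$ converges strongly in $L^1(\Omega)$. Then ii) follows from the compact embeddings of $BV(\Omega)$ and $H^s(\Omega)$ into $L^1(\Omega)$.
\end{proof}

\section{Optimality -- Mixing and recirculation in porous media}\label{s:sharp}

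In this section we prove Theorem \ref{t_sharp}. The IPM equation consists of the linear system
\begin{equation}\label{lin}
\partial_t\vr+\Div\vm=0,\qquad\Div\vu=0,\qquad\Curl(\vu+\vr\ve_2)=0
\end{equation}
and the constraint $\vm=\vr\vu$. We use the relaxation theorem of Sz\'ekelyhidi \cite{Sz}, which builds on \cite{CFG}. The perturbations in \cite{Sz} are limits of solutions of \eqref{lin} with compact support in the mixing zone $\mathcal U$, and we state the result in the corresponding local form.

\begin{Proposition}[\cite{Sz}]\label{p_Sz}
Let $\mathcal U\subset\R\times\R^2$ be bounded and open. Let $(\bar\vr,\bar\vu,\bar\vm)$ be a bounded continuous solution of \eqref{lin} in $\mathcal U$, with $|\bar\vr|\le\frac12$ and
\begin{equation}\label{hull}
\Big|\bar\vm-\bar\vr\bar\vu+\frac{1-\bar\vr^2}{2}\ve_2\Big|<\frac{1-\bar\vr^2}{2}\qquad\text{in }\mathcal U .
\end{equation}
Then there is a bounded solution $(\tilde\vr,\tilde\vu,\tilde\vm)$ of \eqref{lin} in $\D'(\R\times\R^2)$, vanishing outside $\mathcal U$, such that the sum $(\vr,\vu,\vm)$ of the two triples satisfies $|\vr|=1$ and $\vm=\vr\vu$ a.e. in $\mathcal U$.
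\end{Proposition}

We start with part ii). The idea is to push a neutrally buoyant pattern up and down one side of a loop, at a speed which is square integrable in time but not integrable.

\subsection{The domain}
Write $z=x_2$. Let $R=(0,1)\times(0,9)$, $I_1=[2,3]$ and $I_2=[6,7]$. We obtain $\Omega$ by attaching to $R$ a handle lying in $\{x_1\ge1\}$, along two segments contained in $\{1\}\times I_1$ and $\{1\}\times I_2$. We do this so that $\Omega$ is doubly connected and $\partial\Omega$ is smooth except at the four corners of $R$.

Let $\Psi$ be harmonic in $\Omega$, equal to $0$ on the outer boundary and to $1$ on the inner one, and put $\vU=\nabla^\perp\Psi$. This field spans the curl-free elements of $H$. It is smooth up to the boundary, by odd reflection at the corners. Its flux through the sections of $R$ is
\[
q(z):=\int_0^1U_2(x_1,z)\,{\rm d}x_1=
\begin{cases}1,&z\in(3,6),\\0,&z\in(0,2)\cup(7,9).\end{cases}
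\]

Let $\bar\vr=r(z)1_R$, where $r$ is smooth and vanishes on $I_1\cup I_2$. Then $\bar\vr\ve_2$ is curl-free in $\Omega$, so its projection onto $H$ is a multiple of $\vU$. Taking the scalar product with $\vU$, we find that the velocity given by Darcy's law \eqref{weak2} is
\begin{equation}\label{darcy}
\bar\vu=-\|\vU\|_{L^2}^{-2}\Big(\int_3^6r\dz\Big)\vU .
\end{equation}

\subsection{The subsolution}
We fix three functions of $z$:
\begin{itemize}
\item $f\in\D(4,5)$, with $f\not\equiv0$, $|f|\le\frac14$ and $\int f\dz=0$;
\item $\eta\in\D(0,9)$, equal to $\|\vU\|_{L^2}^2$ near $I_1$ and to $0$ near $I_2$;
\item $\chi\in C^\infty[0,9]$, positive in $(0,9)$, equal to $z$ near $0$, to $1$ near $[2,7]$, and to $9-z$ near $9$.
\end{itemize}
For a small $\ep>0$ set
\[
\Theta(t)=\ep^2\sin\log(1+t),\qquad Q=\Theta',\qquad K(t)=\frac{\ep}{1+t},
\]
and
\[
r(t,z)=f(z-\Theta)+Q\eta'-K\chi',\qquad\gamma(t,z)=-K'\chi+Q'\eta+Q^2q\eta' .
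\]
Then $|r|\le\frac12$, $r=0$ on $I_1\cup I_2$, and $\int_3^6r\dz=-Q\|\vU\|^2_{L^2}$. By \eqref{darcy}, the velocity associated with $\bar\vr=r1_R$ is $\bar\vu=Q\vU$. We have $q=1$ on the support of $f(\cdot-\Theta)$, $q\chi''=0$ and $q'\eta'=0$. A direct computation therefore gives
\begin{equation}\label{1d}
\partial_tr+Qq\,\partial_zr=\partial_z\gamma .
\end{equation}
Define
\[
\zeta=-Q\,\partial_zr\int_0^{x_1}\big(U_2(y,z)-q(z)\big)\,{\rm d}y,\qquad\bar\vm=\bar\vr\bar\vu+(\zeta,-\gamma)1_R .
\]
By \eqref{1d}, $\partial_t\bar\vr+\Div\bar\vm=0$ in $R$. The normal component of $\bar\vm$ vanishes on $\partial R$. Indeed, $\zeta=0$ for $x_1\in\{0,1\}$ and $\gamma=0$ for $z\in\{0,9\}$, while $\vU$ is tangent to the walls and $r=0$ at the two openings. Hence $\bar\vr$ and $\bar\vm$, extended by zero, solve the first equation of \eqref{lin} in the whole plane.

It remains to check \eqref{hull}, which in $R$ reads
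\begin{equation}\label{hull2}
\zeta^2+\gamma^2<(1-r^2)\gamma .
\end{equation}
We have $-K'=\ep(1+t)^{-2}$, $|Q'|\le2\ep^2(1+t)^{-2}$ and $Q^2\le\ep^4(1+t)^{-2}$. The functions $\eta$ and $\partial_zr$ are uniformly bounded and supported in a fixed compact subset of $(0,9)$, on which $\chi$ is bounded below. Thus, for small $\ep$,
\[
\frac{\ep\chi}{2(1+t)^2}\le\gamma\le\frac{2\ep\chi}{(1+t)^2},\qquad\zeta^2\le\frac{C\ep^4\chi}{(1+t)^2}.
\]
So $\gamma>0$ and $\zeta^2+\gamma^2\le C\ep\gamma$ in $R$. Since $1-r^2\ge\frac34$, this proves \eqref{hull2}.

\subsection{Proof of Theorem \ref{t_sharp}}
Apply Proposition \ref{p_Sz} in each of the sets $(n,n+1)\times R$, $n=0,1,2,\dots$, and add all the perturbations $(\tilde\vr_n,\tilde\vu_n,\tilde\vm_n)$ to $(\bar\vr,\bar\vu,\bar\vm)$. The resulting triple satisfies $|\vr|=1$ and $\vm=\vr\vu$ a.e. in $(0,\infty)\times R$. In the handle, $\vr=0$ and $\vm=0$. Hence \eqref{weak1} holds.

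For a.e. $t$, the field $\tilde\vu_n(t)$ is divergence-free in $\R^2$ and vanishes outside $R$, so it belongs to $H$. The field $\tilde\vu_n+\tilde\vr_n\ve_2$ is curl-free in $\R^2$, so it is a gradient. Thus \eqref{weak2} holds too, and $(\vr,\vu)$ is a global finite energy weak solution.

By \eqref{lin}, each $\tilde\vr_n$ has a representative that is weakly continuous in $t\in\R$. This representative vanishes at $t=n$ and $t=n+1$. Therefore $\vr(n)=\bar\vr(n)$ for all $n$. The sequence $\Theta(n)$ accumulates at every point of $[-\ep^2,\ep^2]$, while $Q$ and $K$ tend to zero. Consequently
\[
\omega(\vr)\supset\big\{f(x_2-\theta)1_R:\ |\theta|\le\ep^2\big\},
\]
which proves ii).

For i), take $\Omega=R$ and repeat the construction with $f=0$ and $Q=0$. That is, start from $\bar\vr=-K\chi'$, $\bar\vu=0$ and $\bar\vm=K'\chi\,\ve_2$. The resulting solution satisfies $|\vr|=1$ a.e. and $\vr(n)=\bar\vr(n)\to0$. By Theorem \ref{t_main}, $\vr(t)$ converges weakly-$*$ to $\vr_\infty=0$. \qed

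\end{document}
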